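\documentclass[journal,draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}^{*}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Pstop}{P_{\textup{stop}}}
\newcommand{\Pinac}{P_{\textup{inac}}}
\newcommand{\Perr}{P_{\textup{err}}}

\begin{document}
\title{Finite-Length Analysis of BATS Codes\\ in Nearly Linear Time}
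\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite-length performance of a BATS code is described by the stopping time distribution of belief propagation (BP) decoding and by the inactivation probabilities of inactivation decoding. For $K$ input symbols and $n$ batches of size $M$, the recursions of Yang, Ng and Yeung compute these quantities with $\bigO(K^2M^2+K^2n^2M)$ real number operations, which is of order $K^4$ when $M$ is fixed and $n$ is proportional to $K$. In this paper, we show that they can be computed deterministically, to within an additive error $\epsilon$, with $K(M\log(Kn/\epsilon))^{\bigO(1)}$ bit operations. The result holds for every degree distribution, every rank distribution and every $n$, and also for a Poisson number of batches. For fixed $M$ it is optimal up to the polylogarithmic factor. It includes LT codes, for which the previous bound with a fixed number of coded symbols was cubic. The main step is a bound on the Fourier transform of the decoding probabilities with respect to the number of batches. We also give an exact formula that can be evaluated with $\bigO(K^2\log 2M+K^2n\log 2n)$ real number operations, and with $\bigO(K^2\log 2M)$ operations in the Poisson case.
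\end{abstract}

\section{Introduction}

BATS codes \cite{bats} combine fountain coding with linear network coding. The source encodes $K$ input symbols into batches of $M$ coded symbols, and the intermediate nodes mix symbols only within a batch. The sink can then use belief propagation (BP), solving one batch at a time, or inactivation decoding, which introduces an indeterminate whenever BP cannot proceed. LT codes \cite{luby} are the case $M=1$.

The asymptotic analysis in \cite{bats} does not determine the error probability at a given block length. Degree distributions for finite lengths are therefore designed by repeatedly evaluating the error probability or the expected number of inactivations, and the cost of one evaluation limits the block lengths that can be treated. Simulation is of little help for small probabilities, as the number of trials grows at least like the inverse of the required accuracy.

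We first recall what is known about this cost. For LT codes with $n$ received symbols, Karp, Luby and Shokrollahi \cite{kls} computed the BP error probability by dynamic programming, with $\bigO(n^3\log^2n)$ operations (see \cite{ms}). Maneva and Shokrollahi \cite{ms} obtained $\bigO(K^2\log K)$ when the number of received symbols is random, and derived from this upper and lower bounds for fixed $n$. L\'azaro, Liva and Bauch \cite{llb} used dynamic programming to find the mean and the distribution of the number of inactivations of LT codes.

For BATS codes, Yang, Ng and Yeung \cite{yny} computed the stopping time distribution and the inactivation probabilities with $\bigO(K^2M^2+K^2n^2M)$ operations. For a Poisson number of batches with mean $\bar n$, they need $\bigO(K^2M^2+K^2M\bar n)$ or $\bigO(K^2M^2+K^2M\log\bar n+K^3)$ operations. They also expressed the probability of stopping at time $t$ as a sum of $2^t$ powers, and asked for more explicit results based on this expression. More recently, Zhu, Yang, Jiang and Zhao \cite{zhu} gave an upper bound on the error probability that allows a precode and is easier to evaluate than the exact recursion. To our knowledge, the above are the best bounds available for computing the probabilities themselves.

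\subsection{Summary of Results}

Our main result (Theorem~\ref{thm:main}) is that, for any given number $n$ of batches, the whole stopping time distribution and all the inactivation probabilities can be computed to within an additive error $\epsilon$ with
\[
K\,\bigl(M\log(Kn/\epsilon)\bigr)^{\bigO(1)}
\]
bit operations. The algorithm is deterministic, the exponent is an absolute constant, and rounding errors are included in $\epsilon$. Since the output consists of $\Theta(K)$ numbers, the power of $K$ cannot be reduced. Table~\ref{tab} compares this bound with the earlier ones.

\begin{table}[ht]
\centering
\caption{Order of the evaluation cost for fixed $M$ and $n,\bar n=\Theta(K)$.}
\label{tab}
\begin{tabular}{llll}
\toprule
 & Fixed number & Random number & Operations counted\\
\midrule
LT codes \cite{kls,ms} & $K^3\log^2K$ & $K^2\log K$ & real, exact\\
BATS codes \cite{yny} & $K^4$ & $K^3$ & real, exact formula\\
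Theorem~\ref{thm:exact} & $K^3\log K$ & $K^2$ & real, exact\\
Theorems~\ref{thm:poisson} and~\ref{thm:main} & $K\log^{\bigO(1)}(K/\epsilon)$ & $K\log^{\bigO(1)}(K/\epsilon)$ & bit, error $\epsilon$\\
\bottomrule
\end{tabular}
\end{table}

The proof has two parts. We first evaluate in nearly linear time a Poisson generating function, in which a complex variable $z$ marks the number of batches (Theorem~\ref{thm:poisson}). Extracting one coefficient by Fourier inversion would ordinarily take about $\sqrt n$ values of $z$. We then prove that the generating function is negligible outside a short arc of the unit circle (Theorem~\ref{thm:decay}), so that for fixed $M$ and $n\geq K/M$ only polylogarithmically many values are needed. The second part rests on an algebraic relation between the transition matrices of consecutive decoding steps.

We also improve the cost of exact evaluation. Theorem~\ref{thm:exact} replaces both the matrix recursions and the $2^t$-term power sums of \cite{yny} by one triangular system. This system covers BP decoding, inactivation decoding and the generating function of the number of inactivations.

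\subsection{Paper Organization}

Section~\ref{sec:pre} describes the codes and the Markov chain of the decoder. The exact formula is derived in Section~\ref{sec:exact}. The nearly linear algorithm is given in Section~\ref{sec:poisson} for a Poisson number of batches and in Section~\ref{sec:fixed} for a fixed number. Section~\ref{sec:conc} concludes the paper. The two longer proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

We write $x\land y=\min\{x,y\}$ and $x\lor y=\max\{x,y\}$, and we use $0^0=1$. Matrices are indexed by the states $0,\ldots,K$. Distributions are row vectors and functions are column vectors. Throughout, $K\geq2$, $0<\epsilon\leq1/2$ and
\[
N_t\triangleq K-t .
\]
All constants in $\bigO(\cdot)$ are absolute. We write $\Os(F)$ for a quantity bounded by $F\cdot(M\log(K(n+2)/\epsilon))^{\bigO(1)}$, with $\bar n$ in place of $n$ in the Poisson case. When bit operations are counted, the algorithm reads only $\Os(1)$ binary digits of each real input.

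\subsection{Encoding and Decoding of BATS Codes}

To form a batch, the encoder draws a degree $d$ from a distribution $(\Psi_1,\ldots,\Psi_K)$, picks $d$ input symbols uniformly, and multiplies them by a uniformly random $d\times M$ matrix $\mathbf G$ over $\mathbb F_q$. The network multiplies the result by a transfer matrix $\mathbf H$. The batches are independent, and the transfer matrices are i.i.d., independent of the encoding, with rank distribution $(h_0,\ldots,h_M)$.

At time $t$ the decoder has processed $t$ input symbols and removed the corresponding rows of each $\mathbf{GH}$. A batch is \emph{decodable} if its remaining rows are linearly independent, and its remaining input symbols are then decodable too. BP decoding processes one decodable symbol per step and stops when there is none. With $n$ batches, it stops at time $t$ with probability $\Pstop(t|n)$, and its error probability is $\Perr(n)=\sum_{t<K}\Pstop(t|n)$. Inactivation decoding does not stop before time $K$. When no symbol is decodable, it declares a random unprocessed symbol inactive and processes that one. This happens at time $t<K$ with probability $\Pinac(t|n)$, so the number $I$ of inactivations has mean $\E[I|n]=\sum_{t<K}\Pinac(t|n)$.

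Let $\hbar_s'=\sum_{k\geq s}h_k\prod_{i=0}^{s-1}(1-q^{i-k})$ be the probability that a batch of degree $s$ is decodable, and let $\hbar_s=\hbar_s'-\hbar_{s+1}'$. We regard these numbers and the $\Psi_d$ as the input. As no degree exceeds $K$, we may assume $M\leq K$. LT codes correspond to $M=1$, $\hbar_0=h_0$ and $\hbar_1=\hbar_1'=h_1$, where $h_0$ is the erasure probability \cite[Section II-D]{yny}.

A batch has \emph{type} $(t,s)$, where $0\leq t\leq K$ and $0\leq s\leq M\land N_t$, if it first becomes decodable at time $t$ and has $s$ remaining symbols at that time. By \cite[Theorem 1]{yny}, the probabilities of the types are $p_{0,s}=\Psi_s\hbar_s'$, with $\Psi_0=0$, and
\begin{equation}\label{eq:p}
p_{t,s}=\hbar_s\binom{N_t}{s}\sum_{d=1}^{K}\Psi_d\frac{\binom{t-1}{d-s-1}}{\binom Kd},\qquad t\geq1 .
\end{equation}
They sum to one.

\subsection{The Decoding Chain}

We follow the number of input symbols that are neither processed nor decodable. Define
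\[
(\bD f)(u)=u\bigl(f(u-1)-f(u)\bigr),\qquad \bE_N=\bI+\frac{\bD}{N},\qquad \bT_{N,s}=\bE_N\bE_{N-1}\cdots\bE_{N-s+1},
\]
with $\bT_{N,0}=\bI$. Suppose that $u\leq N$ of $N$ objects are marked, and that $s$ objects are drawn without replacement. Row $u$ of $\bT_{N,s}$ is the distribution of the number of marked objects not drawn. All these matrices are polynomials in $\bD$. Hence they commute, and none of them increases the state.

Given the number $\nu_{t,s}$ of batches of each type, define the \emph{decoding chain} as follows. Start with $X_{-1}=K$. At time $t=0,\ldots,K$, replace $X_{t-1}$ by $X_{t-1}\land N_t$, make one transition with matrix $\bT_{N_t,s}$ for every batch of type $(t,s)$ and every $s$, and call the result $X_t$. We say that $t$ is a \emph{stall} if $X_t=N_t$, and denote by $I_t$ the number of stalls before time $t$. When the counts come from $n$ independent batches with type distribution $(p_{t,s})$, let
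\[
P_y(t|n)\triangleq\E\bigl[y^{I_t}\one\{X_t=N_t\}\bigr].
\]

\begin{lemma}[\cite{yny}]\label{lem:chain}
$P_0(t|n)=\Pstop(t|n)$ for $t\leq K$, and $P_1(t|n)=\Pinac(t|n)$ for $t<K$.
\end{lemma}
\begin{IEEEproof}
This is a restatement of \cite[Theorems 1 and 11]{yny}. Put $p_t=\sum_sp_{t,s}$. In those theorems, each batch that is still undecodable becomes decodable at time $t$ independently with probability $p_t/(1-\sum_{\tau<t}p_\tau)$. It then has size $s$ with probability $p_{t,s}/p_t$, and makes a uniform $s$-subset of the $N_t$ unprocessed symbols decodable. Between two times, the number $r$ of decodable symbols becomes $(r-1)\lor0$, and BP decoding stops when $r$ first equals $0$. The substitution $X_t=N_t-r$ gives the decoding chain.
\end{IEEEproof}

We will use the following \emph{monotone coupling}. A transition with matrix $\bE_N$ can be realized as $u\mapsto u-\one\{\xi\leq u\}$, with $\xi$ uniform on $\{1,\ldots,N\}$. This map and $u\mapsto u\land N_t$ are nondecreasing. Run two copies of the chain with the same random numbers for their common batches, and give one copy some additional batches. That copy is never above the other. If it stalls once all the additional batches have been applied, then both copies are in state $N_t$, and they agree from then on.

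\section{An Exact Formula for Stopping Time and Inactivation}\label{sec:exact}

Let $\tilde P_y(t|\bar n)=\sum_ne^{-\bar n}\frac{\bar n^n}{n!}P_y(t|n)$ be the value for a Poisson number of batches. For $\tau<t$, define
\[
w(\tau,t)=\sum_{j=\tau+1}^{t}\sum_sp_{j,s}\left(1-\frac{\binom{t-j}{s}}{\binom{K-j}{s}}\right),\qquad
c_y(\tau,t)=\binom{N_\tau}{N_t}-y\binom{N_\tau-1}{N_t}.
\]

\begin{theorem}\label{thm:exact}
For $0\leq t\leq K$ and every $y$,
\begin{align}
\tilde P_y(t|\bar n)&=\binom Kte^{-\bar nw(-1,t)}-\sum_{\tau=0}^{t-1}c_y(\tau,t)\,e^{-\bar nw(\tau,t)}\tilde P_y(\tau|\bar n),\label{eq:tri1}\\
P_y(t|n)&=\binom Kt\bigl(1-w(-1,t)\bigr)^n-\sum_{\tau=0}^{t-1}c_y(\tau,t)\sum_{j=0}^n\binom nj\bigl(-w(\tau,t)\bigr)^{n-j}P_y(\tau|j).\label{eq:tri2}
\end{align}
The values $\tilde P_y(t|\bar n)$, $t\leq K$, can be computed with $\bigO(K^2\log2M)$ real number operations, an exponential being counted as one operation. The values $P_y(t|n')$, $t\leq K$, $n'\leq n$, can be computed with $\bigO(K^2\log2M+K^2n\log2n)$ real number operations.
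\end{theorem}
\begin{IEEEproof}
Fix $t$, and let $k=N_t$ and $f(u)=\binom uk$. Then $\bD f=-kf$, so for $j\leq t$,
\[
\bT_{N_j,s}f=\prod_{i=0}^{s-1}\Bigl(1-\frac k{N_j-i}\Bigr)f=\frac{\binom{t-j}{s}}{\binom{K-j}{s}}\,f .
\]
In the Poisson case the $\nu_{j,s}$ are independent Poisson variables with means $\bar np_{j,s}$. The batches of time $j$ therefore multiply the conditional mean of $f$ by $e^{-\bar na_j}$, where $a_j$ is the $j$-th summand of $w(-1,t)$. Let $m_j=\E[y^{I_j}f(X_j)]$. Passing from time $j-1$ to time $j$ changes nothing before the batches are applied, unless $j-1$ is a stall. In that case $f(N_{j-1})$ is replaced by $yf(N_{j-1}-1)$. Hence
\[
m_0=\binom Kte^{-\bar na_0},\qquad m_j=e^{-\bar na_j}\bigl(m_{j-1}-c_y(j-1,t)\tilde P_y(j-1|\bar n)\bigr).
\]
Since $X_t\leq k$, we have $m_t=\tilde P_y(t|\bar n)$, and \eqref{eq:tri1} follows. Multiplying by $e^{\bar n}$ and comparing the coefficients of $\bar n^n/n!$ gives \eqref{eq:tri2}.

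When the binomial coefficients are written with factorials, \eqref{eq:p} becomes one convolution of length $\bigO(K)$ for each $s$. These cost $\bigO(MK\log K)=\bigO(K^2\log2M)$ operations. For each $j$, the values $a_j$ for all $t$ come from a convolution of a sequence of length $M+1$ with one of length $\bigO(K)$, at cost $\bigO(K\log2M)$. The numbers $w$ and $c_y$ and the recursion \eqref{eq:tri1} then take $\bigO(K^2)$ operations. In \eqref{eq:tri2}, each pair $(\tau,t)$ needs one convolution of length $n+1$.
\end{IEEEproof}

The eigenvectors used here are those of \cite[Lemma 3]{yny}. Equation~\eqref{eq:tri1} is the counterpart of Ball's triangular system for the final size of an epidemic \cite{ball}; see also \cite{lp}. Expanding \eqref{eq:tri2} completely gives one $n$-th power for each subset of $\{0,\ldots,t-1\}$, which explains the $2^t$ terms in \cite[Theorems 3 and 13]{yny}. Since $K$ is always a stall, $P_y(K|n)=\E[y^I|n]$ is the generating function of the number of inactivations.

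\begin{example}[$\Psi_1=1$]\label{ex}
Here $w(-1,t)=\hbar_1'N_t/K$, and $w(\tau,t)=0$ for $\tau\geq0$. For $y=0$, \eqref{eq:tri2} becomes the occupancy identity
\[
\sum_{\tau=0}^t\binom{K-\tau}{K-t}\Pstop(\tau|n)=\binom Kt\Bigl(1-\hbar_1'\frac{K-t}K\Bigr)^n .
\]
\end{example}

The terms of \eqref{eq:tri1} and \eqref{eq:tri2} can be exponentially larger than their sum, so these formulae call for multiple-precision arithmetic. The method of the next two sections uses numbers of only $\Os(1)$ bits.

\section{Poisson Number of Batches}\label{sec:poisson}

From now on $y\in\{0,1\}$ and $z$ is a complex number with $|z|=1$.

\subsection{The Generating Function}

Let the $\nu_{t,s}$ be independent Poisson variables with means $\lambda_{t,s}$, called the \emph{rates}, and let $\nu$ be their sum. Define
\[
\chi_t(z)\triangleq\E\bigl[z^\nu y^{I_t}\one\{X_t=N_t\}\bigr].
\]
For the rates $\lambda_{t,s}=\bar np_{t,s}$ of a BATS code,
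\begin{equation}\label{eq:chi}
\chi_t(z)=\sum_{j\geq0}e^{-\bar n}\frac{\bar n^j}{j!}P_y(t|j)\,z^j ,
\end{equation}
and in particular $\chi_t(1)=\tilde P_y(t|\bar n)$. The next lemma disposes of the batches that arrive after the state has reached $0$.

\begin{lemma}\label{lem:sat}
Let $L>0$. By moving part of each rate $\lambda_{t,s}$, $s\geq1$, to $\lambda_{t,0}$, we can ensure that
\begin{equation}\label{eq:sat}
\sum_{t<K}\sum_{s\geq1}\frac{\lambda_{t,s}}{N_t}\leq L ,
\end{equation}
while no $\chi_t(z)$ changes by more than $Ke^{-L}$.
\end{lemma}
\begin{IEEEproof}
Suppose that the sum exceeds $L$. Go through the types with $s\geq1$ in order of time, keep their rates until the sum reaches exactly $L$, and move everything that remains. A batch of type $(t,s)$ multiplies the mean state by $1-s/N_t$. So after the kept batches have been applied, the state has mean at most $Ke^{-L}$, and it is $0$ with probability at least $1-Ke^{-L}$. In state $0$ the sizes of the other batches are irrelevant.
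\end{IEEEproof}

\subsection{Evaluation in Nearly Linear Time}

\begin{theorem}\label{thm:poisson}
Let $\lambda_{t,s}=\bar np_{t,s}$. After a precomputation of $\Os(K)$ bit operations that does not depend on $z$ or $t_{\max}$, the values $\chi_t(z)$, $0\leq t\leq t_{\max}$, can be computed to within $\epsilon$ with
\[
\Os\bigl(K\land(t_{\max}+\bar n+\sqrt K)\bigr)
\]
bit operations. In particular, $\Os(K)$ bit operations suffice for the stopping time distribution and the inactivation probabilities with a Poisson number of batches.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:poisson}.
\end{IEEEproof}

The algorithm uses three facts. At each time the chain is concentrated on $\Os(\sqrt K)$ consecutive states. On such an interval, a product of roughly $\sqrt K$ transition matrices is close to a short sum of diagonal matrices times convolution matrices. Finally, only $\bigO(k)$ states can stall within $k$ steps, so the stalls can be handled by recursion. This last device is familiar from fast algorithms for stencil computations \cite{stencil}, and Moscovich \cite{mosc} uses a related two-level scheme for boundary crossing probabilities. In those works the transitions are translation invariant, whereas here they depend on the state.

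\section{Fixed Number of Batches}\label{sec:fixed}

\subsection{Decay of the Generating Function}

\begin{theorem}\label{thm:decay}
There is an absolute constant $C$ with the following property. Let $\lambda_{t,s}=np_{t,s}$, and let $L\geq1+\ln K$ be an integer. Put $\kappa_t=1$ if $t>2Mn$, and $\kappa_t=1\lor(K/n)$ otherwise. Then
\[
|\chi_t(z)|\leq(K+1)e^{-L}\qquad\text{whenever}\qquad|z-1|\geq\frac{CM^2L^2\kappa_t}{\sqrt n}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:decay}.
\end{IEEEproof}

The bound is easy when a constant fraction of the batches is independent of the event under study. For a good code, however, almost every batch is used, and a different argument is needed. Its idea can be seen when $M=1$. A Poisson process hardly changes when one batch is added at a random time in a long interval. As a result, $z\bE_N-\bI$ is negligible inside the expectation defining $\chi_t(z)$, once it is averaged over $N$. But
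\[
N(z\bE_N-\bI)-N'(z\bE_{N'}-\bI)=(N-N')(z-1)\bI ,
\]
so the expectation itself is small unless $z$ is close to $1$. For general $M$, this identity is replaced by \eqref{eq:rel} below.

\begin{remark}
The factor $\kappa_t$ cannot be omitted. In Example~\ref{ex} with $\hbar_1'=1$ and $n=\lfloor K^{1/3}\rfloor$, the stopping time equals $\nu$ with high probability, and $|\chi_n(z)|$ is of order $n^{-1/2}$ on the whole unit circle.
\end{remark}

\subsection{Stopping Time Distribution and Inactivation Probabilities}

We now recover a fixed number of batches by a discretized Cauchy integral, as is standard in depoissonization \cite{js}.

\begin{theorem}\label{thm:main}
Consider a BATS code with $K$ input symbols, batch size $M$, and arbitrary degree and rank distributions. For every $n\geq1$, all the values $\Pstop(t|n)$ and $\Pinac(t|n)$ can be computed deterministically to within an additive error $\epsilon$ with $\Os(K)$ bit operations.
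\end{theorem}
\begin{IEEEproof}
Take $\lambda_{t,s}=np_{t,s}$ and $\pi_j=e^{-n}n^j/j!$. Let $L=\lceil C'\ln(Kn/\epsilon)\rceil$ for a large absolute constant $C'$, and let $R=\lceil6L\sqrt n\rceil$. For later use we consider any integer $n'$ with $n\leq n'\leq n+2\sqrt n$. By \eqref{eq:chi},
\begin{equation}\label{eq:inv}
\frac1R\sum_{z:\,z^R=1}z^{-n'}\chi_t(z)=\sum_{j\equiv n'\ (\mathrm{mod}\ R)}\pi_jP_y(t|j).
\end{equation}
Every $j\neq n'$ on the right satisfies $|j-n|\geq x\triangleq4L\sqrt n$. By the Poisson tail bound, these terms total at most $2\exp(-x^2/(2n+2x))\leq2e^{-L}$. Also $\pi_{n'}\geq e^{-3}\pi_n\geq e^{-4}n^{-1/2}$.

On the left, omit the terms to which Theorem~\ref{thm:decay} applies, and compute the other values $\chi_t(z)$ to within $e^{-L}$ by Theorem~\ref{thm:poisson}. Dividing by $\pi_{n'}$ gives $P_y(t|n')$ with error $\bigO(K\sqrt n\,e^{-L})\leq\epsilon$.

There are $\bigO(M^2L^3)$ roots of unity with $|z-1|<CM^2L^2/\sqrt n$, and each costs $\Os(K)$. Further roots are needed only if $n<K$, and only for $t\leq2Mn$. Their number is $\Os((K/n)\land\sqrt n)$, and each costs $\Os(n+\sqrt K)$. Since $(K/n)\,n+\sqrt n\sqrt K\leq2K$, the total cost is $\Os(K)$. Taking $n'=n$ and applying Lemma~\ref{lem:chain} completes the proof.
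\end{IEEEproof}

\subsection{Error Probability and Expected Number of Inactivations}

\begin{corollary}
To within $\epsilon$, the complete tables of $\Pstop(t|n')$ and $\Pinac(t|n')$ for $1\leq n'\leq n$ can be computed with $\Os(Kn)$ bit operations. The values $\Perr(n')$ and $\E[I|n']$ for $1\leq n'\leq n$ can be computed with $\Os(K\sqrt n+n)$ bit operations.
\end{corollary}
\begin{IEEEproof}
For the first claim, apply Theorem~\ref{thm:main} to each $n'$. For the second, run the above proof with accuracy $\epsilon/K$ and mean $j^2$, for each $1\leq j\leq\sqrt n$. This covers $j^2\leq n'<(j+1)^2$. For each root $z$, add up the retained values $\chi_t(z)$, $t<K$, before evaluating \eqref{eq:inv}. There are $\Os(1+K/j^2)$ roots and $2j+1$ values of $n'$, so the mean $j^2$ costs $\Os(K+j)$.
\end{IEEEproof}

\begin{remark}
For sparse codes the error can be made relative. Let $\bar d=\sum_dd\Psi_d\leq K/2$. Considering the event that a given input symbol lies in no batch, we get $\E[I|n]\geq\Perr(n)\geq(1-\bar d/K)^n\geq e^{-2n\bar d/K}$. Thus, if $n\bar d/K$ is polynomial in $M$ and $\log K$, both quantities can be computed to within a factor $1\pm\epsilon$ with $\Os(K)$ bit operations.
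\end{remark}

\section{Concluding Remarks}\label{sec:conc}

For a fixed batch size, the finite-length performance of BATS and LT codes can be evaluated to high precision in time nearly linear in the number of input symbols, under both BP and inactivation decoding. The powers of $M$ and of the logarithm have not been optimized, and the algorithm has not been implemented, so we make no claim about the block length at which it overtakes the earlier methods. When $M$ is a large power of $K$, Theorem~\ref{thm:exact} may give the smaller operation count. It remains open whether exact evaluation is possible with a nearly linear number of arithmetic operations, and whether the method extends to joint decoding with a precode.

\appendices

\section{Proof of Theorem~\ref{thm:poisson}}\label{app:poisson}

Let $L=\lceil C'\ln(K(\bar n+2)/\epsilon)\rceil$ for a large absolute constant $C'$. It suffices to achieve an error $(KL)^{\bigO(1)}e^{-L}$. All numbers are stored in fixed point with $\Os(1)$ bits. Two sequences of $k$ such numbers can be convolved exactly with $\Os(k\log^2 2k)$ bit operations by fast integer multiplication \cite[Chapter 8]{gg}.

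\subsection{Computing the rates}

Let $g(t)=\sum_d\Psi_d\binom td/\binom Kd$, and let $\Delta$ be the forward difference operator. By \eqref{eq:p},
\[
p_{t,s}=\hbar_s\binom{N_t}{s}(\Delta^{s+1}g)(t-1),\qquad t\geq1 .
\]
We have $g(K)=1$ and $\binom td/\binom Kd\leq e^{-dN_t/K}$. So for $t<K$ and any $b>0$, the terms with $d>bK/N_t$ contribute at most $e^{-b}$ to $g(t)$. Only $\bigO(bK\log K)$ pairs $(t,d)$ remain. Each ratio of binomial coefficients is obtained from the preceding one by multiplying by $(t-d+1)/(K-d+1)$. An error in $g$ is amplified by at most $(2K)^{M+1}$ in $p_{t,s}$. Taking $b=\bigO(ML)$, we therefore obtain nonnegative lower approximations of all the rates, each within $e^{-L}$, with $\Os(K)$ bit operations.

Next we apply Lemma~\ref{lem:sat} and round down. Changing the rates by a total amount $\gamma$ changes $\chi_t(z)$ by at most $2\gamma$, since the Poisson counts can be coupled to agree with probability at least $1-\gamma$. We may thus treat the computed rates as exact and assume \eqref{eq:sat}. This completes the precomputation.

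\subsection{Slots}

Let $\Lambda_t=\sum_{s\geq1}\lambda_{t,s}$. Divide each time $t\leq t_{\max}$ into $\lceil\Lambda_t\rceil\lor1$ \emph{slots}, which share the rates $\lambda_{t,s}$, $s\geq1$, equally. Number the slots $1,\ldots,m$. For a slot $i$ of time $t$, put $N(i)=N_t$ and denote its rates by $\lambda_s(i)$. These rates total at most $1$. Let $\Omega=\sum_{i:N(i)>0}1/N(i)$. By \eqref{eq:sat},
\begin{equation}\label{eq:m}
m\leq t_{\max}+1+(\bar n\land KL)\leq3KL,\qquad\Omega\leq1+\ln K+L\leq2L .
\end{equation}
If $t_{\max}\leq K/2$, we also have $\Omega\leq2m/K$.

Let $\bC_i$ be the matrix that removes the entry of a row vector at state $N(i)+1$ and adds $y$ times that entry at state $N(i)$. Let
\[
\bA_i=e^{-\sum_s\lambda_s(i)}\sum_{j=0}^{L}\frac{z^j}{j!}\Bigl(\sum_{s\geq1}\lambda_s(i)\bT_{N(i),s}\Bigr)^j .
\]
Starting from the unit vector $\bv_0$ at state $K$, define $\bv_i=\bv_{i-1}\bC_i\bA_i$. This is the distribution of the state $Y_i$ after slot $i$, with a weight $z$ for each batch and $y$ for each stall at an earlier time, restricted to the event that no slot so far has more than $L$ batches. A slot has more than $L$ batches with probability at most $1/(L+1)!\leq e^{-L}$.

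Let $\sigma_t$ be the total rate of the types that have size $0$ or time greater than $t$. Batches of these types are independent of $X_0,\ldots,X_t$. So if $i$ is the last slot of time $t$,
\[
\bigl|\chi_t(z)-e^{(z-1)\sigma_t}\bv_i[N(i)]\bigr|\leq me^{-L}.
\]
It remains to compute the \emph{boundary entries} $\bv_i[N(i)]$.

\subsection{Concentration of the state}

Let $W=\lceil ML\sqrt{3KL}\rceil+1$, so that $W=\Os(\sqrt K)$ and $W^2\geq K$.

\begin{lemma}\label{lem:conc}
With $\Os(m)$ bit operations we can find intervals $\mathcal W_i\subseteq[0,N(i)]$ of diameter at most $2W$ such that $\sum_{u\notin\mathcal W_i}|\bv_i[u]|=\bigO(e^{-L})$.
\end{lemma}
\begin{IEEEproof}
Let $\phi_i=\exp(-\sum_ss\lambda_s(i)/N(i))$, with $\phi_i=1$ if $N(i)=0$. Define $x_0=K$ and $x_i=\phi_i(x_{i-1}\land N(i))$. Then
\[
Y_i-x_i=\xi_i+\phi_i\bigl(Y_{i-1}\land N(i)-x_{i-1}\land N(i)\bigr),
\]
where $\xi_i$ has mean zero given the past. The last term is determined by the past and has modulus at most $|Y_{i-1}-x_{i-1}|$. Moreover $|\xi_i|\leq M(Z+1)$, where $Z$ is the number of batches in slot $i$, a Poisson variable of mean at most $1$.

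Let $\eta=1/(M\sqrt{3KL})$. From $e^x\leq1+x+x^2e^{|x|}$, the conditional mean of $e^{\pm\eta\xi_i}$ is at most $1+\bigO(\eta^2M^2)$. Hence
\[
\E\cosh\bigl(\eta(Y_i-x_i)\bigr)\leq\Bigl(1+\bigO\bigl(\tfrac1{KL}\bigr)\Bigr)\E\cosh\bigl(\eta(Y_{i-1}-x_{i-1})\bigr).
\]
By \eqref{eq:m} these means are $\bigO(1)$, so $\Pr\{|Y_i-x_i|>W-1\}=\bigO(e^{-L})$. Compute $x_i$ to within $1$, and let $\mathcal W_i$ consist of the states in $[0,N(i)]$ within $W$ of the result. The lemma follows from $|\bv_i[u]|\leq\Pr\{Y_i=u\}$.
\end{IEEEproof}

Group the slots into consecutive \emph{blocks}. A block whose first slot $i$ has $N(i)=N$ is given
\[
B=\lfloor N/(64MLW)\rfloor\lor1
\]
slots, except that the last block may be shorter. Every other block contributes at least $B/N\geq1/(128MLW)$ to $\Omega$. So there are at most $1+128MLW\Omega$ blocks. At the end of each block we restrict the computed vector to the interval given by Lemma~\ref{lem:conc}. We will show that a block costs $\Os(W)$. For $B=1$ this holds by direct multiplication, since the matrices $\bE_{N'}$ are bidiagonal.

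\subsection{Products of slot matrices}

Fix a block with $B\geq2$. Then $N\geq128MLW$ and $MLB\leq W/64$. Let $u_0\leq N+1$ be a state in the interval that supports the entering vector. A slot lowers the state by at most $ML+1$, so every state met in the block satisfies $|u-u_0|\leq3W$. Halve the block repeatedly to obtain a binary tree of intervals $J$ of slots, and let $\bA_J=\prod_{i\in J}\bA_i$.

\begin{lemma}\label{lem:symbol}
After $\Os(B)$ bit operations, the following can be done for every $J$ in the tree. Given a vector $\bv$ supported on $k$ consecutive states within $3W$ of $u_0$, we can compute $\bv\bA_J$ with $\ell_1$ error $\bigO(K^3e^{-L})\|\bv\|_1$, using $\Os(k+|J|)$ bit operations. The computed product lowers states by at most $ML|J|$ and never raises them.
\end{lemma}
\begin{IEEEproof}
A \emph{symbol} of span $r$ is a sequence $a=(a_0,\ldots,a_r)$ of polynomials. It represents the matrix whose $[u,u-j]$ entry is $a_j(u)$. The symbol of $\bE_{N'}$ is $(1-u/N',\,u/N')$, and products of such matrices have the symbols given by
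\begin{equation}\label{eq:prod}
(ab)_j(u)=\sum_ia_i(u)\,b_{j-i}(u-i).
\end{equation}
Negative states cause no difficulty, as the transition from $0$ to $-1$ has weight $0$. Write $a_j(u)=\sum_da_{j,d}(u-u_0)^d$ and define $\|a\|_\rho=\sum_{j,d}|a_{j,d}|\rho^d$. This norm bounds the absolute sum of each row $u$ with $|u-u_0|\leq\rho$. If $a$ has span $r$, then \eqref{eq:prod} and the binomial theorem give
\begin{equation}\label{eq:sub}
\|ab\|_\rho\leq\|a\|_\rho\|b\|_{\rho+r}.
\end{equation}

Each $\bE_{N'}$ that occurs in the block has $N'\geq N/2$ and $u_0-N'\leq B+M\leq W$. The norm of its symbol at $\rho=9W$ is therefore
\[
\Bigl|1-\frac{u_0}{N'}\Bigr|+\frac{u_0}{N'}+\frac{18W}{N'}\leq1+\frac{40W}N .
\]
The matrix $\bA_J$ is a linear combination of products of at most $ML|J|\leq W$ such factors, with coefficients of total modulus at most $1$. So its symbol $a^J$ has span $ML|J|$, and by \eqref{eq:sub},
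\[
\|a^J\|_{8W}\leq(1+40W/N)^{MLB}\leq e^{40/64}<2 .
\]
Let $\Pi$ delete the terms of degree $d\geq2L$. This operation does not increase any of the norms, and $\|a^J-\Pi a^J\|_{4W}\leq2\cdot4^{-L}$.

We compute approximate symbols from the leaves upwards. For a single slot, let $\tilde a^J=\Pi a^J$, which costs $\Os(1)$. If $J$ has halves $J_1$ and $J_2$, let $\tilde a^J=\Pi(\tilde a^{J_1}\tilde a^{J_2})$. In both cases we round the coefficients to $\bigO(L^2)$ binary places, which changes the symbol by at most $4^{-L}$ in the norm $\|\cdot\|_{4W}$.

Let $\rho_J$ be $3W$ plus $ML$ times the number of slots of the block that precede $J$. Then $\rho_J\leq4W$, $\rho_{J_1}=\rho_J$ and $\rho_{J_2}=\rho_J+ML|J_1|$. By \eqref{eq:sub}, the errors $\delta_J=\|\tilde a^J-a^J\|_{\rho_J}$ satisfy
\[
\delta_J\leq2\delta_{J_1}+2\delta_{J_2}+\delta_{J_1}\delta_{J_2}+3\cdot4^{-L},
\]
and $\delta_J\leq3\cdot4^{-L}$ at the leaves. By induction, $\delta_J\leq(4\cdot5^j-1)4^{-L}\leq1$ at height $j\leq\lceil\log_2K\rceil$. Thus $\delta_J=\bigO(K^3e^{-L})$.

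Expanding the powers of $(u-u_0)-i$ in \eqref{eq:prod} turns each product into $\bigO(L^3)$ convolutions of length $\bigO(ML|J|)$, on numbers of $\Os(1)$ bits. The whole tree therefore costs $\Os(B)$. Finally, the product of $\bv$ with the matrix of $\tilde a^J$ has entries
\[
\sum_{d<2L}\sum_u\bv[u](u-u_0)^d\,\tilde a^J_{u-u',d},\qquad u'\geq0 .
\]
This takes $2L$ convolutions, and the error is at most $\delta_J\|\bv\|_1$.
\end{IEEEproof}

\subsection{Recursion at the boundary}

Let $J=\{i_1,\ldots,i_2\}$ be in the tree, and let $\bv$ be supported on $[0,N(i_1)+1]$. The following procedure returns $\bv\prod_{i\in J}\bC_i\bA_i$ and the boundary entry after each slot of $J$.
\begin{enumerate}
\item If $J$ is a single slot, multiply directly, record the boundary entry and return.
\item Otherwise write $\bv=\bv'+\bv''$, where $\bv'$ is the part on the states $u<N(i_2)$. Compute $\bv'\bA_J$ by Lemma~\ref{lem:symbol}.
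\item Apply the procedure to $\bv''$ and $J_1$, then to the resulting vector and $J_2$. Add $\bv'\bA_J$ to the result.
\end{enumerate}
The procedure is correct because states never increase. The part $\bv'$ stays below $N(i)$ for all $i\in J$, so it is unaffected by the $\bC_i$ and contributes nothing to the boundary entries.

The vector $\bv''$ is supported on at most $|J|+1$ consecutive states. Hence both recursive calls receive vectors supported on $\bigO(ML|J|)$ consecutive states. Apart from its recursive calls, the root costs $\Os(W)$ and every other node $J$ costs $\Os(|J|)$. Since $B\leq W$, the block costs $\Os(W)$. The total cost is
\[
\Os(m+W+W^2\Omega)=\Os(m+\sqrt K+K\Omega).
\]
By \eqref{eq:m}, this is $\Os(K)$. It is also $\Os(t_{\max}+\bar n+\sqrt K)$: if $t_{\max}\leq K/2$ we use $K\Omega\leq2m$, and otherwise $K\leq2t_{\max}$.

The computation contains $\bigO(m)$ vector--matrix products. In each of them the relevant rows of the exact matrix have absolute sum at most $1$, and the product is computed with error $\bigO(K^3e^{-L})$ times the $\ell_1$ norm of the vector. We round each result with $\ell_1$ error at most $e^{-L}$. Splitting and adding vectors do not increase the total $\ell_1$ norm of the vectors held, or that of their errors. A restriction to $\mathcal W_i$ adds $\bigO(e^{-L})$ to the error, by Lemma~\ref{lem:conc}. So every boundary entry has error $\bigO(mK^3e^{-L})$, and the theorem is proved.

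\section{Proof of Theorem~\ref{thm:decay}}\label{app:decay}

We will use repeatedly that a Poisson variable $Z$ with mean $\lambda$ satisfies
\begin{equation}\label{eq:poi}
|\E z^Z|=e^{-\lambda|z-1|^2/2}.
\end{equation}

\subsection{Contraction over a time interval}

In this subsection the rates are arbitrary. Fix $\mu>0$ and positive integers $s,\ell,N$ with $s\ell\leq N$. Call a time $t$ \emph{regular} if
\[
\lambda_{t,s}\geq\mu\qquad\text{and}\qquad N/2+s\leq N_t\leq N .
\]
Put $\theta=N/(\ell\sqrt{\mu\ell})$.

\begin{lemma}\label{lem:window}
Let $a\geq0$ and $b=a+3\ell$, and suppose that all times in $J=\{a+1,\ldots,b\}$ are regular. Let $\nu_J$ and $I_J$ be the numbers of batches and of stalls at the times in $J$. Then for every $u\leq N_a$ and every complex function $f$ with $|f|\leq1$,
\[
|z-1|\cdot\bigl|\E[z^{\nu_J}y^{I_J}f(X_b)\mid X_a=u]\bigr|\leq124\,\theta .
\]
\end{lemma}
\begin{IEEEproof}
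For $t\in J$, let $\E_t$ and $\Pr_t$ refer to the process with one additional batch of type $(t,s)$, which is included in the counts. If $G$ is a bounded function of the counts and the states, the size-bias identity of the Poisson distribution gives $\E_tG=\E[G\nu_{t,s}/\lambda_{t,s}]$. The variables $\nu_{t,s}/\lambda_{t,s}-1$ are independent and centered, with variance at most $1/\mu$. By the Cauchy--Schwarz inequality, for all real weights $\alpha_t$,
\begin{equation}\label{eq:cs}
\Bigl|\sum_t\alpha_t(\E_tG-\E G)\Bigr|\leq\frac{\|\alpha\|_2}{\sqrt\mu}\sup|G| .
\end{equation}
This remains true after conditioning on the state at a time before all the $t$ in the sum.

Let $J'$ consist of the first $\ell$ times of $J$, and $J''$ of the other $2\ell$. Let $A$ be the event that there is no stall in $J''$. We bound the contributions of $A$ and of its complement separately. Below, $\|f\|$ denotes the maximum of $|f|$ on $[0,N_b]$.

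\emph{Step 1: moving a batch to the end.} Condition on $X_{a+\ell}$, and define the linear functional
\[
\Phi(f)=\E[z^{\nu_{J''}}\one_Af(X_b)] .
\]
For $t\in J''$, define $\Phi_t$ in the same way with $\E_t$. Let $\bF_\tau=\prod_j\bT_{N_\tau,j}^{\nu_{\tau,j}}$, and let $\bP_\tau$ be the diagonal projection onto the states below $N_\tau$. Given the counts, the distribution of $X_b$ restricted to $A$ is the unit vector at $X_{a+\ell}\land N_{a+\ell+1}$ multiplied by $\prod_{\tau\in J''}\bF_\tau\bP_\tau$. The additional batch inserts $\bT=\bT_{N_t,s}$ after $\bF_t$.

Let $\tau\geq t$, and let $\bv\geq0$ be supported on $[0,N_\tau]$. On these states $\bT$ is stochastic and does not increase the state. So, entry by entry,
\[
\bv\bT\bP_\tau\geq\bv\bP_\tau\bT\bP_\tau=\bv\bP_\tau\bT\geq0 .
\]
Also, $\bT$ commutes with each $\bF_\tau$, and $\bF_\tau$ is stochastic on $[0,N_\tau]$. Hence moving $\bT$ to the end of the product can only decrease the entries of the resulting vector. With $\bT$ at the end, this vector has the same total mass as without $\bT$. Averaging over the counts, we obtain
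\[
|\Phi_t(f)-z\Phi(\bT_{N_t,s}f)|\leq\|f\|\bigl({\Pr}_t(A)-\Pr(A)\bigr).
\]
Put $\bZ_k=z\bT_{k,s}-\bI$, and index the times in $J''$ by $k=N_t\in\{N_b,\ldots,N_b+2\ell-1\}$. Apply \eqref{eq:cs} to $z^{\nu_{J''}}\one_Af(X_b)$ with weights $\alpha_k$, and to $\one_A$ with weights $|\alpha_k|$. Together with the last display, this gives, for every $f$,
\begin{equation}\label{eq:star}
\Bigl|\sum_k\alpha_k\Phi(\bZ_kf)\Bigr|\leq\frac{2\|\alpha\|_2}{\sqrt\mu}\|f\| .
\end{equation}

\emph{Step 2: a relation between consecutive times.} Both $\bT_{k,s}\bE_{k-s}$ and $\bT_{k-1,s}\bE_k$ equal $\bT_{k,s+1}$. Hence
\begin{equation}\label{eq:rel}
\bZ_k\bE_{k-s}-\bZ_{k-1}\bE_k=\bE_k-\bE_{k-s}=-\frac s{k(k-s)}\bD .
\end{equation}
Multiply by $\omega_k=(\ell-|k-N_b-\ell|)\lor0$ and sum over $k$. Since $\sum_k\omega_k=\ell^2$, the result is
\[
\sum_{k=N_b}^{N_b+2\ell-1}\bZ_k(\alpha_k\bI+\beta_k\bD)=-\gamma\bD,\qquad\gamma\geq\frac{s\ell^2}{N^2},
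\]
where
\[
\alpha_k=\omega_k-\omega_{k+1},\qquad\beta_k=\frac{\omega_k}{k-s}-\frac{\omega_{k+1}}{k+1}=\frac{\alpha_k}{k-s}+\frac{(s+1)\omega_{k+1}}{(k-s)(k+1)} .
\]
Regularity and $s\ell\leq N$ give $|\alpha_k|\leq1$ and $|\beta_k|\leq10/N$. Also $\|\bD f\|\leq2N\|f\|$. Applying \eqref{eq:star} to $f$ with weights $\alpha_k$ and to $\bD f$ with weights $\beta_k$, we find
\begin{equation}\label{eq:D}
|\Phi(\bD f)|\leq\frac{42\sqrt{2\ell/\mu}}{\gamma}\|f\|\leq\frac{60N\theta}{s}\|f\|
\end{equation}
for every $f$. By telescoping,
\[
(\bT_{k,s}-\bI)f=\bD g_k,\qquad g_k=\sum_{i=0}^{s-1}\frac{\bT_{k,i}f}{k-i},\qquad\|g_k\|\leq\frac{2s}N\|f\| .
\]
So \eqref{eq:D} gives $|\Phi((\bT_{k,s}-\bI)f)|\leq120\,\theta\|f\|$. Now average the identity $(z-1)\bI=\bZ_k-z(\bT_{k,s}-\bI)$ over the $2\ell$ values of $k$, and use \eqref{eq:star} with constant weights. For $|f|\leq1$ this yields
\[
|z-1|\,|\Phi(f)|\leq\frac2{\sqrt{\mu\ell}}+120\,\theta\leq122\,\theta .
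\]
By the Markov property at time $a+\ell$, the contribution of $A$ to the expectation in the lemma obeys the same bound. For $y=0$ there is no other contribution.

\emph{Step 3: paths with a stall.} Let $y=1$, condition only on $X_a=u$, and put $G=z^{\nu_J}\one_{A^c}f(X_b)$. For $t\in J'$, use the monotone coupling of the processes with and without the additional batch. If the former stalls in $J''$, then so does the latter, and the two end in the same state. Hence
\[
|\E_tG-z\E G|\leq{\Pr}_t(A)-\Pr(A).
\]
Average over $t\in J'$, and apply \eqref{eq:cs} to $G$ and to $\one_A$. This gives $|z-1|\,|\E G|\leq2/\sqrt{\mu\ell}\leq2\theta$, which completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:run}
Suppose that the times $a+1,\ldots,a+4L\ell$ are regular for some $a\geq0$, and that $|z-1|\geq400\,\theta$. Then $|\chi_t(z)|\leq e^{-L}$ for all $t$.
\end{lemma}
\begin{IEEEproof}
If $t>a+3L\ell$, apply Lemma~\ref{lem:window} and the Markov property to the $L$ consecutive intervals of length $3\ell$ after time $a$, starting with the last. Each contributes a factor at most $124/400<1/e$. Otherwise, the number of batches with time greater than $t$ is Poisson with mean at least $L\mu\ell$, and it is independent of the process up to time $t$. Since $\mu\ell|z-1|^2\geq2$, the claim follows from \eqref{eq:poi}.
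\end{IEEEproof}

\subsection{Finding a regular interval}

We return to $\lambda_{t,s}=np_{t,s}$, and take $C$ sufficiently large. Since $|z-1|\leq2$, the hypothesis of the theorem implies $n\geq C^2M^4L^4/4$. The three classes of types below form a partition, so one of them has total rate at least $n/3$.

\emph{Case 1: the types with $s=0$ or $N_\tau<64ML$, where $\tau$ is the time of the type.} Apply Lemma~\ref{lem:sat}. Afterwards the types with $s\geq1$ and $N_\tau<64ML$ have total rate at most $64ML^2\leq n/6$. So the types of size $0$ have total rate at least $n/6$. They do not affect the chain. By \eqref{eq:poi}, the original generating function satisfies
\[
|\chi_t(z)|\leq Ke^{-L}+e^{-n|z-1|^2/12}\leq(K+1)e^{-L}.
\]

\emph{Case 2: the types $(\tau,s)$ with $\tau\geq1$, $s\geq1$ and $N_\tau\geq64ML$.} Since $\sum_{\tau<K}1/N_\tau\leq L$, one of these types, say $(a,s)$, has $\lambda_{a,s}\geq n/(3MLN_a)$. Put
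\[
N=N_a,\qquad\ell=\Bigl\lfloor\frac N{16ML}\Bigr\rfloor\geq\frac N{32ML},\qquad\mu=\frac n{4MLN}.
\]
By \eqref{eq:p}, the ratio $p_{\tau,s}/\binom{N_\tau}s$ is nondecreasing in $\tau\geq1$. For $a<\tau\leq a+4L\ell$ we have $\tau-a\leq N/(4M)$. Thus $N_\tau\geq N/2+s$ and
\[
\lambda_{\tau,s}\geq\lambda_{a,s}\frac{\binom{N_\tau}s}{\binom Ns}\geq\lambda_{a,s}\Bigl(1-\frac{s(\tau-a)}N\Bigr)\geq\mu .
\]
These times are therefore regular, with $\theta=\bigO(M^2L^2/\sqrt n)$. Lemma~\ref{lem:run} gives $|\chi_t(z)|\leq e^{-L}$.

\emph{Case 3: the types $(0,s)$ with $s\geq1$, when $K\geq64ML$.} Suppose first that $t>2Mn$. We have $\Pr\{\nu>2n\}\leq e^{-n/3}\leq e^{-L}$. If $\nu\leq2n$, there is a stall by time $M\nu<t$, because up to the first stall the state is at least $K-M\nu$. For $y=0$, this gives $|\chi_t(z)|\leq e^{-L}$. For $y=1$, let $X^\circ$ be the chain that ignores the batches of time $0$. Under the monotone coupling, $X_t=X_t^\circ$ whenever $\nu\leq2n$. The batches of time $0$ are independent of $X^\circ$ and of the later counts, so by \eqref{eq:poi},
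\[
|\chi_t(z)|\leq e^{-L}+e^{-n|z-1|^2/6}\leq2e^{-L}.
\]

Now let $t\leq2Mn$. Choose $s\geq1$ with $\lambda_{0,s}\geq n/(3M)$, and put
\[
N=K,\qquad\ell=\Bigl\lfloor\frac{K\land n}{64ML}\Bigr\rfloor\geq1,\qquad r=4L\ell\leq\frac{K\land n}{16M},\qquad\mu=\frac n{8Mr}.
\]
We create regular times by postponing batches. Independently with probability $1/2$, postpone each batch of type $(0,s)$ to a uniformly random time $\tau\in\{1,\ldots,r\}$, where it still acts by $\bT_{K,s}$. On the states $u\leq N_\tau$,
\[
\bT_{K,s}=\sum_j\frac{\binom{N_\tau}j\binom\tau{s-j}}{\binom Ks}\bT_{N_\tau,j},
\]
as one sees by conditioning on the number of draws that fall in a fixed $N_\tau$-set containing the marked objects. So the modified process is a decoding chain with other rates $\lambda'$ and the same total $\nu$. For $1\leq\tau\leq r$,
\[
\lambda'_{\tau,s}\geq\frac{\lambda_{0,s}}{2r}\Bigl(1-\frac{s\tau}K\Bigr)\geq\mu\qquad\text{and}\qquad N_\tau\geq\frac K2+s .
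\]
These times are regular. Moreover $\mu\ell=n/(32ML)$ and $N/\ell\leq128ML\kappa_t$, so $\theta=\bigO(M^2L^2\kappa_t/\sqrt n)$. By Lemma~\ref{lem:run}, the generating function of the modified process satisfies $|\chi'_t(z)|\leq e^{-L}$.

It remains to compare $\chi_t'$ with $\chi_t$. In both processes, apply first the batches of type $(0,s)$ that are not postponed. Their rate is at least $n/(6M)$. While the state is at least $K-r$, each of them lowers it with probability at least $3/4$. They therefore bring the state below $N_r$, except with probability at most
\[
\Pr\{Z\leq n/(16M)\}\leq e^{-n/(64M)}\leq e^{-L},
\]
where $Z$ is Poisson with mean $n/(8M)$. Condition on the state so reached, on the original counts and on the postponements. If that state is below $N_r$, neither process stalls up to time $r$. Both then apply the same commuting matrices, so $X_r$ has the same conditional distribution in both, and the later transitions are identical. Hence $|\chi_t(z)-\chi_t'(z)|\leq2e^{-L}$, and $|\chi_t(z)|\leq3e^{-L}\leq(K+1)e^{-L}$. This proves the theorem.

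\end{document}
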